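\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}

\title[Components of fixed loci]{Antisymplectic involutions of $\Kn$-type manifolds and the components of their fixed loci}
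\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An antisymplectic involution of a hyperk\"ahler manifold of $\Kn$-type acts by $+1$ or by $-1$ on the discriminant group of the second cohomology. We count the connected components of the fixed locus of every involution of the second kind, in every dimension. The number is a partial sum of binomial coefficients, lowered by one in two explicit families, and it never exceeds $1024$. This extends Nikulin's formula for K3 surfaces and a theorem of Flapan, Macr\`i, O'Grady and Sacc\`a for invariant lattices of rank one. It also gives the number of real components of the smooth projective moduli spaces of stable sheaves on a real K3 surface. The proof degenerates the involution to a singular symplectic variety, whose singular locus carries an involution of the same kind in lower dimension. The resulting recursion is controlled by a Stiefel--Whitney class on the fixed locus.
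\end{abstract}

\maketitle

\section{Introduction}

This paper is about antisymplectic involutions of compact hyperk\"ahler manifolds of $\Kn$-type, that is, of deformations $X$ of the Hilbert scheme of $n\geq 2$ points on a K3 surface. A holomorphic involution $\iota$ is antisymplectic if it changes the sign of the symplectic form. Its fixed locus $X^\iota$ is then a Lagrangian submanifold. By work of Markman \cite{Ma2}, $\iota$ acts by $\pm1$ on the discriminant group $\ZZ/(2n-2)$ of $H^2(X,\ZZ)$. We call $\iota$ \emph{negative} if it acts by $-1$. For $n=2$ this is no restriction. The involution attached to a polarization of square $2$ is negative. So is, after a hyperk\"ahler rotation, the real structure of a moduli space of sheaves on a real K3 surface.

The first question about $X^\iota$ is how many connected components it has. For K3 surfaces the answer is Nikulin's formula \cite{Ni1,Ni2}. In higher dimension, Beauville \cite{Be} computed the Chern numbers of $X^\iota$ for $n=2$, and the lattices and deformation types of involutions were studied in \cite{BCS,Jo,CCC}. The number of components has proved harder to reach. Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS} found it, for all $n$, when the invariant lattice is spanned by a class of square $2$: it is $1$ or $2$, according to the divisibility of that class. These are the negative involutions whose invariant lattice has rank one. Here we treat all negative involutions, for which the rank ranges from $1$ to $21$.

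Recall that $H^2(X,\ZZ)$ is the orthogonal complement of a primitive vector $v$ of square $2n-2$ in the Mukai lattice $\Lambda$. A negative involution extends to an involution $\tau$ of $\Lambda$ with $\tau v=-v$. Let $P=H^2(X,\ZZ)^\iota$, let $r$ be its rank, and let $2^a$ be the order of its discriminant group. We say that $v$ is \emph{even} if $v\in P+2\Lambda$, and \emph{odd} otherwise. We say that $v$ is \emph{characteristic} if $(v,x)\equiv(x,\tau x)$ modulo $2$ for all $x\in\Lambda$. Put
\begin{equation}\label{eq:k}
k=\frac{r-a}{2}+e,\qquad e=\begin{cases}1&\text{if $v$ is even,}\\0&\text{if $v$ is odd.}\end{cases}
\end{equation}
The count is as follows (Theorem~\ref{thm:main} below).

\begin{theorem}\label{thm:intro}
The fixed locus of a negative antisymplectic involution of a manifold of $\Kn$-type has
\[
\binom k0+\binom k1+\dots+\binom kn
\]
connected components, except in the following two cases, where it has one fewer:
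\begin{enumerate}
\item[(a)] $P\cong U(2)\oplus E_8(2)$, and both $v$ and $n$ are odd;
\item[(b)] $v$ is characteristic, $r=n+9$ and $r+a\geq22$.
\end{enumerate}
\end{theorem}

Case (b) occurs only for $n\leq12$. One always has $k\leq10$, so the number of components is at most $2^{10}$, independently of the dimension. For real moduli spaces of sheaves the formula can be read off from the real locus of the surface (Corollary~\ref{cor:sheaves}). We do not treat the involutions which are not negative.

Our main tool is a recursion. We first show that the number of components is a function $N(\tau,v)$ of the lattice data. Given $\alpha\in P$ of square $-2$, let $\tau'$ be the product of $\tau$ with the reflection in $\alpha$. Contracting a divisor of class $\alpha$ gives a singular variety with an involution. Its resolution has data $(\tau,v)$, a smoothing has data $(\tau',v)$, and its singular locus, which has dimension $2n-2$, has data $(\tau',v-\alpha)$. We prove (Theorem~\ref{thm:recursion} below) that
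\[
N(\tau,v)=N(\tau',v)+N(\tau',v-\alpha)-\ell,
\]
where $\ell$ is the first Betti number of the dual graph of the degenerate fixed locus. When $\ell=0$ this is Pascal's rule.

The difficulty is to compute $\ell$, and we do so in two ways. One is to degenerate further, to a transversal singularity of type $A_2$, where the limit of the fixed locus no longer has two branches. The other uses a topological invariant: the class $\alpha$ determines a real line bundle on the fixed locus of the smoothing, and its first Stiefel--Whitney class detects cycles in the graph.

The idea of studying a fixed locus by equivariantly smoothing a divisorial contraction is due to Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS}, whose theorem we recover but do not use. Macr\`i and Mongardi \cite{MM} use invariant classes of square $-2$ and induction on $n$ to produce fixed points; Remark~\ref{rem:MM} compares their statement with case (a). The total Betti number of fixed loci is studied by Billi, Fu, Grossi and Kharlamov \cite{BFGK}, who show that the Smith bound is not attained.

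Section~\ref{sec:lattices} introduces the lattice data and the invariants of the fixed locus. In Section~\ref{sec:degeneration} we state the recursion and construct the degenerations, and in Section~\ref{sec:proof} we prove the recursion. Section~\ref{sec:models} studies three explicit models, which start the induction. The count is completed in Section~\ref{sec:count}.

\section{Involutions, real structures and the Mukai lattice}\label{sec:lattices}

\subsection{The type of an involution}

We write $U$ for the hyperbolic plane and take $A_j$, $D_4$ and $E_8$ negative definite, so that $\Lambda=U^4\oplus E_8^2$. A \emph{root} is a vector $\alpha$ of square $-2$, and $s_\alpha(x)=x+(x,\alpha)\alpha$.

By the Torelli theorem we mean the surjectivity of the period map together with the following facts on manifolds of $\Kn$-type \cite[Sections 1 and 9]{Ma2}. The embedding $H^2(X,\ZZ)=v^\perp\subset\Lambda$ is canonical up to $\mathrm O(\Lambda)$. An isometry between two such lattices is a parallel transport operator if and only if it extends to $\Lambda$ and preserves the orientation of positive $3$-spaces. If it is also a Hodge isometry, then it is induced by a birational map, up to reflections in classes of divisors, and by an isomorphism if it maps some K\"ahler class to a K\"ahler class. A birational automorphism acting trivially on $H^2$ is the identity.

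\begin{definition}
A \textbf{type} is a pair $(\tau,v)$, where $\tau$ is an involution of $\Lambda$ whose invariant lattice $P$ has signature $(1,r-1)$, and $v$ is a primitive vector with $\tau v=-v$ and $v^2=2n-2\geq0$. We put $Q=P^\perp$ and $K=Q\cap v^\perp$, and define $a$, $e$ and $k$ as in \eqref{eq:k}. The type is \textbf{exceptional} if it satisfies (a) or (b) of Theorem~\ref{thm:intro}. We write $\nu(\tau,v)$ for the number predicted by that theorem.
\end{definition}

The lattices $P$ and $Q$ are $2$-elementary, with discriminant groups of order $2^a$. Hence $a\leq\min(r,24-r)$ and $a\equiv r$ modulo $2$. Their common invariant $\delta$ is $0$ if all vectors of the dual lattice have integral square, and $1$ otherwise. The projection of $\Lambda$ to $Q\otimes\QQ$ is $Q^*$. It follows that $v$ is even if and only if $(v,Q)\subset2\ZZ$. It also follows that $v$ is characteristic if and only if it is even and $(v/2,x)\equiv x^2$ modulo $\ZZ$ for all $x\in Q^*$.

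For $n\geq2$, every negative involution has a type. Every type occurs, by the Torelli theorem applied to a very general period in $K\otimes\CC$. For $n=1$, an involution of type $(\tau,v)$ is an antisymplectic involution of a K3 surface acting on $H^2=v^\perp/\ZZ v$ as $\tau$.

A real structure $c$ on a hyperk\"ahler manifold becomes a holomorphic antisymplectic involution after a hyperk\"ahler rotation \cite[Proposition 4.1]{BFGK}. The fixed set and the action on cohomology do not change, so we may speak of the type of $c$ when $c$ acts by $-1$ on the discriminant group.

For instance, let $(S,c)$ be a real K3 surface. Let $M$ be a smooth projective moduli space of stable sheaves on $S$, for a polarization and a Mukai vector $v$ which are preserved by $E\mapsto c^*\bar E$. This operation is a real structure on $M$ \cite{CF}. Since $c_1(c^*\bar L)=-c^*c_1(L)$ for a line bundle $L$, its type is $(\tau,v)$ with
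\begin{equation}\label{eq:real}
\tau=c^*\ \text{ on }H^2(S,\ZZ),\qquad \tau=-1\ \text{ on }H^0(S,\ZZ)\oplus H^4(S,\ZZ)=U.
\end{equation}

\subsection{Invariants of the fixed locus}

Let $W$ be a connected manifold with $H^1(W,\ZZ)=0$, and let $\iota$ be an involution of $W$ with a fixed point. Complex line bundles with an antilinear involution covering $\iota$ are classified by the equivariant group $H^2_{\ZZ/2}(W,\ZZ(1))$, where $\ZZ(1)$ is the sign module. By the Leray spectral sequence this is the group of $\alpha\in H^2(W,\ZZ)$ with $\iota^*\alpha=-\alpha$. The real part of such a bundle is a real line bundle on $W^\iota$. We denote its Stiefel--Whitney class by
\[
w_1(\alpha)\in H^1(W^\iota,\FF_2).
\]
It is natural for equivariant maps. For $\PP^1$ with the usual conjugation, it is the degree modulo $2$.

\begin{proposition}\label{prop:invariance}
Let $(X,\iota)$ have type $(\tau,v)$, with $n\geq2$. The numbers
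\[
N(\tau,v)=b_0(X^\iota),\qquad N_1(\tau,v)=\dim H^1(X^\iota,\FF_2)
\]
depend only on the type. For $\alpha\in K$, the vanishing of $w_1(\alpha)$ depends only on $(\tau,v,\alpha)$.
\end{proposition}

\begin{proof}
Let $(X_1,\iota_1)$ and $(X_2,\iota_2)$ have this type. After changing the sign of a marking and conjugating a complex structure, if necessary, the marked manifolds are deformation equivalent and their periods lie in the same component of the period domain of $K$. Deformations of either pair reach all points of this component outside a locally finite union of hyperplane sections; see \cite{Jo}. We may therefore assume that the periods agree and that both N\'eron--Severi groups equal $P$. The Torelli theorem gives a birational map $X_1\dashrightarrow X_2$ which is the identity on $K$. It intertwines the involutions, because it does so on $H^2$.

Consider the $\iota_1$-invariant divisorial valuations of $\CC(X_1)$ with log discrepancy at most $n$, such that $\iota_1$ acts trivially on the residue field. The centre of such a valuation lies in the fixed locus, so it has codimension at least $n$. On a smooth variety the log discrepancy is at least the codimension of the centre, with equality only for the blow-up of the centre. Since $\iota_1$ acts by $-1$ on the normal bundle of the fixed locus, these valuations are exactly the blow-ups of its components. Log discrepancies on $X_1$ and $X_2$ agree, as the canonical bundles are trivial. Hence the components of the two fixed loci are in bijection.

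Choose a common equivariant resolution $W$ on which these valuations are smooth divisors. Each divisor is birationally a projective bundle over the corresponding component in $X_1$, and also over the one in $X_2$. So all three have the same $H^1(-,\FF_2)$. The two pull-backs of $\alpha$ to $W$ differ by a combination of exceptional divisors. This combination has degree zero on all curves, because $\alpha$ is orthogonal to $P$, so it vanishes by the negativity lemma. The claim on $w_1(\alpha)$ follows by naturality.
\end{proof}

Recall Nikulin's theorem \cite{Ni1,Ni2}. Every involution of the K3 lattice with hyperbolic invariant lattice is realized by an antisymplectic involution, and by a real structure. If that lattice has invariants $(r,a)$, the fixed locus has $(r-a)/2+1$ components, unless the lattice is $U(2)\oplus E_8(2)$, when it is empty. The fixed locus is a non-empty union of spheres exactly when $r+a=22$.

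\begin{lemma}\label{lem:K3}
If $n=1$, then $N(\tau,v)=\nu(\tau,v)$.
\end{lemma}

\begin{proof}
The invariant lattice of $v^\perp/\ZZ v$ is $P$ if $v$ is odd, and contains $P$ with index $2$ if $v$ is even. So it has invariants $(r,a-2e)$, and there are $k+1$ components, except in case (a). Case (b) cannot occur.
\end{proof}

\subsection{Roots and hyperbolic planes}

Let $\alpha\in P$ be a root and put $\tau'=s_\alpha\tau$. Primes denote the objects attached to $(\tau',v)$. Thus $P'=P\cap\alpha^\perp$ and $Q=Q'\cap\alpha^\perp$.

\begin{lemma}\label{lem:reflection}
Exactly one of the following holds:
\begin{enumerate}
\item $(\alpha,P)=\ZZ$, $a'=a+1$ and $Q'=Q\oplus\ZZ\alpha$;
\item $(\alpha,Q')=\ZZ$, $a'=a-1$ and $P=P'\oplus\ZZ\alpha$.
\end{enumerate}
Moreover, $v$ is characteristic for $\tau$ if and only if $v-\alpha$ is characteristic for $\tau'$.
\end{lemma}

\begin{proof}
The index of $P'\oplus\ZZ\alpha$ in $P$ is $2$ if $(\alpha,P)=\ZZ$, and $1$ otherwise. The same rule holds for $Q\oplus\ZZ\alpha$ in $Q'$. Comparing determinants gives the alternative. The last statement follows from $(x,\tau'x)=(x,\tau x)+(x,\alpha)^2$.
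\end{proof}

\begin{lemma}\label{lem:lattices}
Let $(\tau,v)$ be a type with $n\geq2$.
\begin{enumerate}
\item If $r>a$, then $P$ contains $A_2$, unless $P\cong U$ or $P\cong U\oplus E_8(2)$.
\item Suppose that $P$ is one of these two lattices, or that $r=a\leq11$ and $v$ is even. Then $K$ contains a lattice $R\cong A_2$ such that $\ZZ v\oplus R$ is primitive, except possibly when $r=11$. If there is no such $R$, then $K$ contains $U$, and for $n=2$ the vector $v$ is characteristic.
\item If $r=a$ and $v$ is odd, then $v$ lies in a sublattice $U\subset Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use strong approximation in the following form (see \cite{CX}). Let $J$ and $L$ be non-degenerate rational quadratic spaces, with $L$ indefinite and $\dim J\leq\dim L-3$. If $J$ embeds in $L$ over $\RR$, then the rational isometric embeddings are dense in the embeddings over the finite ad\`eles.

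We also use some local facts. For odd $p$, a unimodular $\ZZ_p$-lattice of rank at least $5$ contains $U^2$, and hence contains $A_2$ primitively. Over $\ZZ_2$, an even unimodular lattice is a sum of copies of $U$ and $A_2$, and $U^2\cong A_2^2$. If $x^2\equiv2$ modulo $4$, then each of $U\oplus\ZZ_2x$ and $A_2\oplus\ZZ_2x$ contains both $U$ and $A_2$: add $x$ to the two basis vectors.

(1) If $r\leq4$, then $P\cong U\oplus A_1^{r-2}$ by Nikulin's classification, and $U\oplus A_1$ contains $A_2$. If $r\geq5$, the only possible obstruction is at $2$, and it requires $r-a=2$ and $\delta=0$. Then $P$ is $U(2)\oplus D_4$, which contains $A_2$, or $U\oplus E_8(2)$.

(2) For odd $p$, the vector $v$ lies in a hyperbolic plane of $Q\otimes\ZZ_p$, and the complement of that plane contains $U$ and $A_2$ primitively. Primitivity of $\ZZ v\oplus A_2$ is a condition at $3$ alone, so only the prime $2$ remains. The form on $Q/2Q$ has rank $24-r-a$, so its restriction to the hyperplane $K/2K$ has rank at least $22-r-a$. If $v$ is even, this hyperplane is the kernel of $(v/2,-)$. It does not contain the radical $2Q^*/2Q$, so the rank remains $24-r-a$. Hence the unimodular part of $K\otimes\ZZ_2$ has rank at least $4$ and contains $A_2$, unless $r=11$. In that case it has rank $2$, and is $A_2$ or $U$. If $n=2$ and $v$ is even, then $Q=\ZZ v\oplus K$. If moreover $v$ is not characteristic, then $\delta(K)=1$, so $K\otimes\ZZ_2$ contains $A_2$.

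(3) Here $r\leq11$, since for $r=a=12$ all products in $Q$ are even. We seek an isotropic $f\in Q$ with $(f,v)=1$. Such vectors correspond, through $f\mapsto f-v/v^2$, to vectors of square $-1/v^2$ in $K\otimes\QQ$, so it suffices to find $f$ locally. This is clear for odd $p$. Over $\ZZ_2$, choose $y$ with $(y,v)=1$. The complement of the unimodular plane $\langle v,y\rangle$ contains a vector of square $2$ modulo $4$: it has a non-zero unimodular part if $r\leq10$, and $\delta=1$ if $r=11$. So we may assume that $4$ divides $y^2$. By Hensel's lemma $y+tv$ is isotropic for some $t\in2\ZZ_2$, and we rescale it by a unit.
\end{proof}

\section{Reflections and degenerations}\label{sec:degeneration}

\subsection{The recursion}

\begin{theorem}\label{thm:recursion}
Let $(\tau,v)$ be a type with $n\geq2$, let $\alpha\in P$ be a root with $v-\alpha\notin2\Lambda$, and put $\tau'=s_\alpha\tau$. Let
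\[
\ell=N(\tau',v)+N(\tau',v-\alpha)-N(\tau,v).
\]
\begin{enumerate}
\item We have $0\leq\ell\leq\min\{N(\tau',v-\alpha),N_1(\tau',v)\}$. If $w_1(\alpha)\neq0$ for the type $(\tau',v)$, then $\ell\geq1$.
\item If $\alpha$ lies in a sublattice $R\cong A_2$ of $P$, then $\ell=0$.
\item If $\alpha$ lies in a sublattice $R\cong A_2$ of $K'$ such that $\ZZ v\oplus R$ is primitive, then $N(\tau,v)=N(\tau',v)$.
\end{enumerate}
\end{theorem}

In (2) and (3) the condition $v-\alpha\notin2\Lambda$ is automatic. The proof is given in Section~\ref{sec:proof}. The rest of this section sets it up for the three cases at once.

In case (1) put $R=\ZZ\alpha$. Then $\ZZ v\oplus R$ is primitive in every case. In case (2) this holds because the glue between $P$ and $Q$ is $2$-torsion, while $A_2$ has determinant $3$. Choose simple roots $\alpha_i$ of $R$ with $\alpha=\sum\alpha_i$, so that $(\alpha,\alpha_i)<0$. The isometry $-\tau'$ fixes $v$ and permutes the $\alpha_i$. The isometry $\tau$ fixes the $\alpha_i$ in cases (1) and (2), and exchanges them in case (3).

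\subsection{A stability condition}

We refer to \cite{Br,BM1} and \cite[Sections 2 and 3]{BM2} for stability conditions on K3 surfaces and their moduli spaces.

Fix a small rational $\epsilon>0$. Consider a vector $h\in(P'\cap R^\perp)\otimes\RR$ with $h^2>0$ and a positive plane $\Pi\subset(K'\cap R^\perp)\otimes\RR$. With $v-\epsilon\alpha$ they span a maximal positive subspace of $\Lambda\otimes\RR$. As $(h,\Pi)$ varies in a compact set, only finitely many $x\in\Lambda$ can therefore satisfy
\begin{equation}\label{eq:generic}
x\perp h,\qquad x\perp\Pi,\qquad x^2\geq-2,\qquad 0\leq(x,v-\epsilon\alpha)\leq v^2 .
\end{equation}
Each $x\notin\ZZ v\oplus R$ imposes a proper closed condition. So we can choose $h$ integral and $\Pi$ rational such that all solutions of \eqref{eq:generic} lie in $\ZZ v\oplus R$.

The plane $\Pi$ defines a Hodge structure on $\Lambda$ with transcendental lattice of rank $2$. Such a lattice embeds primitively in the K3 lattice, and uniquely in $\Lambda$. Hence $\Lambda$ is the Mukai lattice of a projective K3 surface $S$. The central charge
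\[
Z_0(x)=(x,v-\epsilon\alpha)+i(x,h)
\]
vanishes on no algebraic root. After changing the sign of $h$ if necessary, it comes from a stability condition $\sigma_0\in\Stab^\dagger(S)$. Let $\cP$ be the abelian category of $\sigma_0$-semistable objects of phase $0$. Below, $\mu$ and $\mu'$ denote non-negative integral combinations of the $\alpha_i$.

\begin{lemma}\label{lem:factors}
There is a unique stable object $B_i\in\cP$ of class $\alpha_i$. An object of $\cP$ of class $v-\mu$ has exactly one stable factor other than the $B_i$. The class $v-\mu'$ of that factor satisfies $(\mu',\alpha_i)\leq0$ for all $i$.
\end{lemma}

\begin{proof}
A stable factor of an object of class $\alpha_i$ or $v-\mu$ satisfies \eqref{eq:generic}, so its class is $x=cv+y$ with $c\in\ZZ$ and $y\in R$. We have $-y^2\leq c^2v^2+2$. As $\epsilon$ is small, $Z_0(x)$ has the sign of $c$ when $c\neq0$. Thus $c\geq0$, and $x$ is a positive root if $c=0$. In particular the semistable objects of class $\alpha_i$, which exist, are stable. For non-isomorphic stable objects of $\cP$ with classes $x$ and $x'$, we have $(x,x')=\dim\Ext^1\geq0$. This gives the uniqueness of $B_i$, excludes a stable object of class $\alpha_1+\alpha_2$, and gives the last inequality.
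\end{proof}

Let $\sigma_+$ be the nearby stability condition obtained by replacing $h$ by $h-\epsilon'\alpha$, with $0<\epsilon'\ll\epsilon$. An object $E$ of class $u=v-\mu$ is $\sigma_+$-semistable if and only if $E\in\cP$ and $\Hom(B_i,E)=0$ for all $i$, and it is then stable. We write $M_+(u)$ and $M_0(u)$ for the moduli spaces, and $M^s(u)$ for their common open subset of $\sigma_0$-stable objects.

For $u^2>0$ the space $M_+(u)$ is of $\mathrm{K3}^{[u^2/2+1]}$-type. The Mukai homomorphism $x\mapsto\pm c_1(R\!\Hom(x,\mathcal E))$, where $\mathcal E$ is the possibly twisted universal object, identifies $u^\perp$ with its second cohomology. For $u^2=0$ it is a K3 surface with second cohomology $u^\perp/\ZZ u$. With the right choice of sign, $h$ is nef, and has degree zero exactly on the curves of $S$-equivalent objects for $\sigma_0$. Moreover $\sigma_+$ gives an ample class $h+y$ with $y\in\RR v+\RR\alpha$ \cite{BM1}. For $u=v$ this class is $h-\epsilon'\alpha$.

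\subsection{The contraction}

The next lemma is a case of the Brill--Noether stratification of \cite{Ma1}.

\begin{lemma}\label{lem:BN}
Let $u$ be $v$ or $v-\alpha$. The locus in $M_+(u)$ where $\dim\Hom(E,B_i)=j$ is a bundle of Grassmannians $\Gr(j,2j+(u,\alpha_i))$ over an open subset of $M_+(u-j\alpha_i)$. If it is non-empty, it has codimension $j(j+(u,\alpha_i))$. The loci with $j\geq1$ cover the complement of $M^s(u)$.
\end{lemma}

\begin{proof}
Put $W=\Hom(E,B_i)^*$. There is an exact sequence
\begin{equation}\label{eq:ext}
0\to E_1\to E\to W\otimes B_i\to0
\end{equation}
in $\cP$. Here $E_1$ is $\sigma_+$-stable, and $\Hom(E_1,B_i)=0$ because $B_i$ is rigid. So $\Ext^1(B_i,E_1)$ has dimension $2j+(u,\alpha_i)$. Conversely, given such an $E_1$, an extension \eqref{eq:ext} is $\sigma_+$-stable exactly when $W\to\Ext^1(B_i,E_1)$ is injective. The codimension follows from $\dim M_+(u)=u^2+2$. Finally, the socle of $E\in M_+(u)$ is the distinguished factor of Lemma~\ref{lem:factors}. So if $E$ is not $\sigma_0$-stable, it has some $B_i$ as a quotient.
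\end{proof}

For these two classes $u$, the stable locus $M^s(u)$ is therefore dense in $M_+(u)$. By \cite{AS}, the space $M_0(u)$ is then normal and irreducible, and $M_+(u)\to M_0(u)$ is locally the natural map between the quiver varieties of the $\Ext$-quiver. Thus $M_0(u)$ is the projective variety defined by the multiples of $h$. Its smooth locus is $M^s(u)$, since the resolution is crepant. We put
\[
X=M_+(v),\qquad \bar X=M_0(v),\qquad X^\circ=M^s(v),\qquad Y=M^s(v-\alpha),
\]
and write $\pi\colon X\to\bar X$. We record three consequences.

First, $X\setminus X^\circ$ is the union of the irreducible divisors $D_i=\{\Hom(E,B_i)\neq0\}$. The determinant of $R\!\Hom(B_i,\mathcal E)$ is trivial off $D_i$, so $D_i$ has class $\alpha_i$. Hence $H^1(X^\circ,\ZZ)=0$, and the kernel of $H^2(X,\ZZ)\to H^2(X^\circ,\ZZ)$ is $R$. The complement of $Y$ in $M_+(v-\alpha)$ has codimension at least $2$.

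Second, by Lemma~\ref{lem:factors}, $\bar X$ is stratified by the spaces $M^s(v-\mu)$ with all $(\mu,\alpha_i)\leq0$, which have dimension $2n+\mu^2$. For $\mu=0$ and $\mu=\alpha$ we get $X^\circ$ and $Y$. All other $\mu$ have $\mu^2\leq-6$, and we call these strata \emph{deep}. Likewise $M_0(v-\alpha)$ consists of $Y$ and the deep strata.

Third, at a point of $Y$ the $\Ext$-quiver is the extended Dynkin quiver of $R$, with loops at the extra vertex. So along $Y$ the variety $\bar X$ is locally the product of $\CC^{2n-2}$ and the surface singularity of type $R$, and $\pi$ is its minimal resolution. The fibre over $y\in Y$ is the union of the rational curves $C_i=\pi^{-1}(y)\cap D_i$.

\subsection{The involution}

The Hodge isometry $\tau$ of $v^\perp$ fixes the ample class $h-\epsilon'\alpha$. So it is induced by an involution $\iota$ of $X$, of type $(\tau,v)$. Since $\iota$ fixes $h$, it descends to $\bar X$.

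\begin{lemma}\label{lem:rigid}
Let $u$ be $v$ or $v-\alpha$. An automorphism of $M_0(u)$ which acts trivially on the image of $u^\perp$ in $H^2(M^s(u),\ZZ)$ is the identity.
\end{lemma}

\begin{proof}
We must show that it acts trivially on $H^2(M_+(u),\ZZ)$. This is clear for $u=v-\alpha$. For $u=v$, it is trivial on $R^\perp$ and permutes the $\alpha_i$. If it exchanged two of them, it would be $x\mapsto x+\frac13(x,\alpha_1-\alpha_2)(\alpha_1-\alpha_2)$. This map is not integral on $v^\perp$, because $\ZZ v\oplus R$ is primitive.
\end{proof}

\begin{lemma}\label{lem:duality}
There is a contravariant autoequivalence $\Phi$ of $D^b(S)$ which preserves $\cP$ and acts on $\Lambda$ as $-\tau'$. It induces $\iota$ on $\bar X$, and an involution of $M_0(v-\alpha)$ which agrees with $\iota$ on $Y$. On each invariant stratum it acts on the Mukai classes as $\tau'$, and its fixed locus is empty or Lagrangian.
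\end{lemma}

\begin{proof}
Both $-\tau'$ and the derived dual act on $\Lambda$ as Hodge isometries reversing the orientation of positive $4$-spaces. By \cite[Proposition 2.11 and Theorem 2.12]{BM2}, some contravariant autoequivalence preserves $\Stab^\dagger(S)$, reversing phases, and acts as $-\tau'$. Since $Z_0\circ(-\tau')=\overline{Z_0}$, it sends $\sigma_0$ to a stability condition with the same central charge. Composing with a deck transformation \cite[Theorem 1.1]{Br}, we get $\Phi$ fixing $\sigma_0$. It permutes the $B_i$.

By Serre duality, $R\!\Hom(x,\Phi\mathcal E)$ is dual to $R\!\Hom(\Phi^{-1}x,\mathcal E)$, up to an even shift. So $\Phi$ acts on the Mukai classes as $\tau'$. In particular it is antisymplectic on each invariant stratum. As $\tau\equiv\tau'$ modulo $R$, the remaining claims follow from Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{Smoothing the involution}

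The following lemma is a variant of \cite[Section 2]{FMOS}.

\begin{lemma}\label{lem:smoothing}
Let $u$ be $v$ or $v-\alpha$, with $u^2>0$. There is a flat projective family $\bar\cX\to\Delta$ over a disc, with a fibrewise involution, whose central fibre is $(M_0(u),\Phi)$ and whose other fibres $(X_t,\iota_t)$ are smooth of type $(\tau',u)$. It is obtained from a smooth deformation $\cX\to\Delta$ of $M_+(u)$ by a contraction inside the central fibre.
\end{lemma}

\begin{proof}
Deform $M_+(u)$ along a small disc in the period domain of $Q'\cap u^\perp$ which lies in no rational hyperplane. Call the family $f\colon\cX\to\Delta$. The class $h$ extends to a line bundle $\mathcal L$. For very general $t$, the N\'eron--Severi group of $X_t$ is $P'$. The central fibre has a K\"ahler class $h+y$ with $y\perp P'$, so $X_t$ has one as well. Hence $h$ is positive on all curves of $X_t$, and so it is ample \cite{Hu2}. After shrinking $\Delta$, it is ample for all $t\neq0$. The Torelli theorem gives involutions $\iota_t$ acting as $\tau'$.

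Put $\bar\cX=\operatorname{Proj}\bigoplus_mf_*\mathcal L^m$. By Kawamata--Viehweg vanishing this is flat, with central fibre $M_0(u)$. The graphs of the $\iota_t$ have bounded volume. As in the proof of \cite[Theorem 4.3]{Hu1}, they therefore define a bimeromorphic involution of $\cX$. This is an isomorphism in codimension one, because $K_\cX$ is trivial, and it preserves $\mathcal L$. So it acts regularly on $\bar\cX$. The specialization map $H^2(X_t,\ZZ)\to H^2(M^s(u),\ZZ)$ is equivariant. By Lemma~\ref{lem:rigid}, the involution of the central fibre is $\Phi$.
\end{proof}

Let $F_t$ be the fixed locus of $\iota_t$, of dimension $d=u^2/2+1$. Let $F_0$ be the central fibre of the closure of $\bigcup_{t\neq0}F_t$. Let $\psi$ be the complex of nearby cycles on $F_0$ with coefficients in $\FF_2$, so that $H^*(F_t,\FF_2)=H^*(F_0,\psi)$. The family is smooth along $M^s(u)$. Hence $F_0$ contains all fixed points in $M^s(u)$, and $\psi=\FF_2$ there.

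The complex $\psi[d]$ is perverse \cite[Section 10.3]{KS}. So for a closed analytic set $T\subset F_0$ of dimension at most $d-c$, its local cohomology along $T$ vanishes in degrees below $c$. Consequently
\begin{equation}\label{eq:perverse}
H^i(F_0,\psi)\to H^i(F_0\setminus T,\psi)\ \text{ is }
\begin{cases}\text{bijective}&\text{for }i<c-1,\\ \text{injective}&\text{for }i=c-1,\end{cases}
\end{equation}
and the same holds on open subsets of $F_0$.

\begin{corollary}\label{cor:strata}
We have $N(\tau',v-\alpha)=b_0(Y^\iota)$ and $N(\tau',v)\leq b_0((X^\circ)^\iota)$.
\end{corollary}

\begin{proof}
The fixed locus in $Y$ has dimension $n-1$, and that in the deep strata has dimension at most $n-3$. Apply \eqref{eq:perverse} with $c=2$ for $u=v-\alpha$, and with $c=1$ for $u=v$. If $n=2$, then $(Y,\iota)$ is itself a K3 surface of type $(\tau',v-\alpha)$.
\end{proof}

\section{Proof of the recursion}\label{sec:proof}

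From now on we use the smoothing for $u=v$. We put $F^\circ=(X^\circ)^\iota$ and $F^*=F_0\cap(X^\circ\cup Y)$. By \eqref{eq:perverse} with $c=3$,
\begin{equation}\label{eq:Fstar}
H^i(F_t,\FF_2)=H^i(F^*,\psi)\qquad\text{for }i=0,1.
\end{equation}
A component of $X^\iota$ is \emph{contracted} if it lies in some $D_i$. The other components correspond bijectively to the components of $F^\circ$.

\subsection{Contracted components}

\begin{lemma}\label{lem:contracted}
Let $F\subset D_i$ be a component of $X^\iota$, and let $j$ be the generic value of $\dim\Hom(E,B_i)$ on $F$. Then $F$ contains the Grassmannian of Lemma~\ref{lem:BN} through its general point. In case (1) we have $j=1$. In case (3) there is no such $F$.
\end{lemma}

\begin{proof}
A holomorphic $2$-form on a Grassmannian bundle is pulled back from the base. So the union of the Grassmannians through the general points of $F$ is isotropic. It is irreducible and contains a dense subset of the Lagrangian $F$, so it lies in $F$.

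Let $G=\Gr(j,2j)$ be one of these Grassmannians, and let $\mathcal W$ be its tautological subbundle. By \eqref{eq:ext}, the family of objects over $G$ has class
\begin{equation}\label{eq:class}
v+\alpha_i\otimes(\ch\mathcal W-j)\in\Lambda\otimes H^*(G,\QQ).
\end{equation}
So a line in $G$ has class $\pm\alpha_i$ in $H_2(X,\ZZ)=\Lambda/\ZZ v$. This class must be invariant under $\tau$, which excludes case (3).

In case (1), write $B=B_1$, and let $T_B$ be the spherical twist. For $E\in X$ with $\dim\Hom(E,B)=j$, we have $R\!\Hom(E,B)=\CC^j\oplus\CC^j[-1]$. Hence $T_B^{-1}E$ lies in $\cP$, in an exact sequence
\[
0\to B^{\oplus j}\to T_B^{-1}E\to E\to B^{\oplus j}\to0 .
\]
Also $\Hom(T_B^{-1}E,B)=\Hom(E,B[-1])=0$. Therefore $\Psi=\Phi\circ T_B^{-1}$ maps $X$ to itself. It agrees with $\Phi$ on $X^\circ$, so it induces $\iota$. It is contravariant and acts on $\Lambda$ as $-\tau$, so it changes \eqref{eq:class} into $v-\alpha\otimes(\ch\mathcal W^*-j)$. Since $G$ is pointwise fixed, the two families differ by a line bundle on $G$. The coefficients of $v$ show that this bundle is trivial. The coefficients of $\alpha$ then give $\ch_2\mathcal W=0$, which is false for $j\geq2$.
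\end{proof}

\subsection{The singularity $A_1$}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}(1)]
Let $y\in Y^\iota$. By the equivariant Morse lemma with parameters, $\bar\cX$ is given near $y$ by an equation
\[
x_1^2+x_2^2+x_3^2=\phi(z,t),\qquad z\in\CC^{2n-2},\quad \phi(z,0)=0,
\]
where the involution acts orthogonally on $x$ and linearly on $z$. The map $(z,t)$ is a submersion on $\cX$ near $\pi^{-1}(y)$, and $\cX\to\bar\cX$ is an isomorphism for $t\neq0$. So $\phi$ vanishes only on $t=0$.

The involution is antisymplectic on $\bar X$ and on $Y$, so it has determinant $-1$ on $x$. There are thus two kinds of components of $Y^\iota$. On those of the first kind it acts on $x$ by $-1$. Then $\pi^{-1}(y)$ is pointwise fixed, and $F_t$ is empty near $y$. On those of the second kind it acts by a reflection. Then $\pi^{-1}(y)$ has two fixed points, and $F_t$ is locally given by $x_1^2+x_2^2=\phi$. So $F^*$ has two transversal branches at $y$, and the Milnor fibre has the homotopy type of a circle.

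Let $p$ and $q$ be the numbers of components of the first and second kinds. Consider a contracted component of $X^\iota$. By Lemma~\ref{lem:contracted} it has $j=1$, and so its general point lies over $Y$. Thus the contracted components correspond to the components of the first kind. With Corollary~\ref{cor:strata} we get
\begin{equation}\label{eq:pq}
N(\tau,v)=b_0(F^\circ)+p,\qquad N(\tau',v-\alpha)=p+q .
\end{equation}

Let $\Gamma$ be the graph with a vertex for each component of $F^\circ$, and an edge for each component of the second kind. An edge joins the vertices containing its two branches, and may be a loop. The Milnor fibres along $F^*$ are connected, so $N(\tau',v)=b_0(\Gamma)$ by \eqref{eq:Fstar}. Now \eqref{eq:pq} gives
\[
\ell=b_0(\Gamma)+q-b_0(F^\circ)=b_1(\Gamma).
\]
In particular $0\leq\ell\leq q\leq N(\tau',v-\alpha)$.

We claim that, with coefficients in $\FF_2$,
\begin{equation}\label{eq:graph}
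H^1(\Gamma)=\ker\bigl(H^1(F_t)\to H^1(F^\circ)\bigr).
\end{equation}
By \eqref{eq:Fstar} there is an exact sequence $0\to H^1(F^*)\to H^1(F_t)\to H^0(F^*,R^1\psi)$. A class in the kernel in \eqref{eq:graph} vanishes on the vanishing circles, since these can be pushed into $F^\circ$. So it lies in $H^1(F^*)$. The normalization $\widetilde F$ of $F^*$ is smooth, so $H^1(\widetilde F)$ injects into $H^1(F^\circ)$. Finally, the normalization sequence identifies the kernel of $H^1(F^*)\to H^1(\widetilde F)$ with $H^1(\Gamma)$. This proves the claim, and with it $\ell\leq N_1(\tau',v)$.

An invariant, relatively compact deformation retract of $X^\circ$ embeds equivariantly in $X_t$ for small $t$. It has $H^1(-,\ZZ)=0$, and $\alpha$ restricts to zero on it. So $w_1(\alpha)$ lies in the kernel \eqref{eq:graph}. If it is non-zero, then $\ell\geq1$.
\end{proof}

\subsection{The singularity $A_2$}

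\begin{proof}[Proof of Theorem~\ref{thm:recursion}(2)]
Here $\iota$ preserves $D_1$ and $D_2$. For $y\in Y^\iota$ it therefore preserves $C_1$ and $C_2$, and fixes their common point. The tangent lines of the two curves at this point pair non-trivially under the symplectic form. So the eigenvalues of $\iota$ on them have product $-1$, and one of the curves is pointwise fixed. Each component of $Y^\iota$ is thus dominated by a contracted component of $X^\iota$. By Corollary~\ref{cor:strata},
\[
N(\tau,v)\geq b_0(F^\circ)+b_0(Y^\iota)\geq N(\tau',v)+N(\tau',v-\alpha).
\]
Hence $\ell\leq0$, and part (1) gives $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}(3)]
By Lemma~\ref{lem:contracted}, $N(\tau,v)=b_0(F^\circ)$. Here $\iota$ exchanges $D_1$ and $D_2$, so the fibre over a point of $Y^\iota$ has exactly one fixed point. Thus $\pi$ identifies $F^*$, as a topological space, with a dense Zariski open subset of the manifold $X^\iota$. Every point of $F^*$ then has small neighbourhoods whose intersection with $F^\circ$ is connected. By the local form of \eqref{eq:perverse} with $c=1$, all Milnor fibres along $F^*$ are connected. So \eqref{eq:Fstar} gives $N(\tau',v)=b_0(F^*)=b_0(F^\circ)$.
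\end{proof}

\section{Hilbert schemes and compactified Jacobians}\label{sec:models}

\subsection{Real Hilbert schemes}

\begin{proposition}\label{prop:Hilb}
Let $(S,c)$ be a real K3 surface, let $n\geq2$, and let $F$ be the real locus of $S^{[n]}$.
\begin{enumerate}
\item If $S(\RR)$ is empty, then $b_0(F)=0$ for odd $n$ and $b_0(F)=1$ for even $n$. If $b_0(S(\RR))=1$, then $b_0(F)=1$.
\item If $S(\RR)$ is a sphere, then $\dim H^1(F,\FF_2)\leq1$, and $w_1(\alpha)\neq0$ for every $\alpha\in K$ with $(\alpha,Q)=\ZZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $W_l\subset F$ be the open set of subschemes which consist of $n-2l$ reduced real points and of a subscheme of length $2l$ disjoint from $S(\RR)$. Reduced subschemes are dense in $F$, and $S'=(S\setminus S(\RR))/c$ is connected. So each $W_l$ is connected or empty, and their union is dense. This settles the case $S(\RR)=\emptyset$. Otherwise $W_{l-1}$ and $W_l$ meet along a connected hypersurface, where two real points collide and become a conjugate pair. Hence $F$ is connected.

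(2) The complement of the $W_l$ and of these hypersurfaces has codimension at least $2$. By Mayer--Vietoris, $H_1(F,\ZZ)$ is generated by loops of reduced subschemes in the $W_l$. Such loops are generated by a half twist of two real points, by an exchange of two conjugate pairs, and by moving one pair along a loop in $S'$.

An exchange is null-homotopic, because the Hilbert square of a ball is simply connected. The class of the sphere $S(\RR)$ has square $-2$, so it is primitive and $H_1(S\setminus S(\RR),\ZZ)=0$. Hence $H_1(S',\ZZ)$ is generated by half a meridian of $S(\RR)$. In real coordinates at a real point $x$, the half twist and the half meridian are $\{\pm s\xi\}$ and $\{\pm is\xi\}$, where the real vector $\xi$ turns through an angle $\pi$. As $s\to0$, both tend to the real circle of a line
\[
\PP(T_xS)+Z\subset S^{[n]},
\]
where $Z$ is a real subscheme of length $n-2$ of $S\setminus\{x\}$. The pairs $(x,Z)$ form a connected space, by the argument of (1). So all these circles are homotopic, up to orientation, and $H_1(F,\ZZ)$ is cyclic.

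By \eqref{eq:real}, $Q=U\oplus Q_0$ and $K=\ZZ\eta\oplus Q_0$, where $2\eta$ is the class of the exceptional divisor. The lattice $Q_0$ has rank $11$ and $a=11$, so all its products are even. If $(\alpha,Q)=\ZZ$, the coefficient of $\eta$ in $\alpha$ is therefore odd. Then $\alpha$ has odd degree on the lines above, and $w_1(\alpha)\neq0$.
\end{proof}

\subsection{Real and quaternionic sheaves}

If $r=a=11$, then $P=U(2)\oplus E_8(2)\oplus\ZZ\kappa$ for a root $\kappa$.

\begin{proposition}\label{prop:quaternionic}
Suppose that $r=a=11$, that $n\geq3$ and that $K$ contains $U$. Then $N(\tau,v)\geq2$.
\end{proposition}

\begin{proof}
The complement $\Lambda_0$ of $U$ is a K3 lattice containing $v$, which we now call $H$. The involution $\tau_0=s_\kappa\tau$ of $\Lambda_0$ has invariant lattice $U(2)\oplus E_8(2)$. Choose a very general period whose real part is $\tau_0$-invariant and whose imaginary part lies in $(K\cap\Lambda_0)\otimes\RR$. The resulting K3 surface $S_0$ has as Picard group the saturation of $\ZZ H\oplus\ZZ\kappa$, on which $\tau_0=-1$. So $\tau_0$ is induced by a real structure, and this has no real points. We may assume that $H$ is nef. Its degree on every curve is divisible by $n-1\geq2$, so $|H|$ has no base points \cite{SD}.

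Contract the curve of class $\pm\kappa$. We get a real surface $\bar S$ whose only real point is a node $x_1^2+x_2^2+x_3^2=0$. As $\bar S$ has a real point, $H$ is a real line bundle. It has a real section which does not vanish at the node. The deformation space of $(\bar S,H)$ is smooth and maps submersively to that of the node. So we can deform over $\RR$ to a smooth surface $S$ with $\Pic S=\ZZ H$, in such a way that the node becomes $x_1^2+x_2^2+x_3^2=t$ with $t>0$. Then $S(\RR)$ is the vanishing sphere. The real structure $c$ fixes $\kappa$ and acts as $\tau_0$ on $\kappa^\perp$, so $c^*=\tau$. The section deforms to one without zeros on the small sphere. Hence $|H|$ contains a smooth real curve $C$, of genus $n$, with no real points.

Let $M$ be the moduli space of stable sheaves on $S$ with Mukai vector $(0,H,0)$. It is smooth and projective, since all curves in $|H|$ are integral. By \eqref{eq:real} its real structure has type $(\tau,v)$. For a real point $E\in M$, choose an isomorphism $\varphi\colon c^*\bar E\to E$. Then $\varphi\circ c^*\bar\varphi$ is a non-zero real scalar. Its sign does not depend on $\varphi$, and it is locally constant on $M(\RR)$.

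Both signs occur. If $Z$ consists of $n-1$ real points and $C'\in|H|$ is a real curve through $Z$, then $I_{Z/C'}(H)$ has positive sign. On the other hand, a real curve of genus $n$ without real points has conjugation invariant line bundles which are not defined over $\RR$, in every degree congruent to $n-1$ modulo $2$ \cite[Proposition 2.2]{GH}. Such a bundle of degree $n-1$ on $C$ has negative sign.
\end{proof}

\subsection{An exceptional fourfold}

\begin{proposition}\label{prop:Enriques}
If $r=a=11$, $n=2$ and $v$ is characteristic, then $N(\tau,v)=1$.
\end{proposition}

\begin{proof}
We have $Q=\ZZ v\oplus K$, where $K$ is $2$-elementary of signature $(2,10)$, with $a(K)=10$ and $\delta(K)=0$. So $P$ and $K$ are unique, and $\mathrm O(P)$ surjects onto the orthogonal group of its discriminant form \cite[Theorems 3.6.2 and 3.6.3]{Ni1}. There is therefore only one such type. It is the type of the involution of $S^{[2]}$ induced by an Enriques involution $\jmath$ of $S$, for which $P=U(2)\oplus E_8(2)\oplus\ZZ\eta$ and $K=U\oplus U(2)\oplus E_8(2)$. The fixed locus consists of the pairs $\{x,\jmath(x)\}$, so it is connected.
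\end{proof}

\section{The number of components}\label{sec:count}

\subsection{Fixed loci of negative involutions}

\begin{theorem}\label{thm:main}
For every type, $N(\tau,v)=\nu(\tau,v)$.
\end{theorem}

\begin{proof}
We use induction on $n$, starting from Lemma~\ref{lem:K3}. For fixed $n\geq2$ we use induction on $r-a$.

We begin with an observation. Suppose that $K$ contains $R\cong A_2$ with $\ZZ v\oplus R$ primitive. Choose a root $\alpha\in R$ and put $\hat\tau=s_\alpha\tau$. Theorem~\ref{thm:recursion}(3), applied to $(\hat\tau,v)$, gives
\begin{equation}\label{eq:up}
N(\tau,v)=N(\hat\tau,v).
\end{equation}
By Lemma~\ref{lem:reflection}, the invariant lattice of $\hat\tau$ is $P\oplus\ZZ\alpha$. The vector $v-\alpha$ is odd for $\tau$, since $(v-\alpha,R)=\ZZ$. Hence $v$ has the same parity for $\hat\tau$ as for $\tau$, and it is not characteristic for $\hat\tau$. So $(\hat\tau,v)$ has invariants $(r+1,a+1)$ and the same $k$, and it is not exceptional.

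\emph{The case $r=a$, with $v$ odd.} By Lemma~\ref{lem:lattices}(3), $v$ lies in a hyperbolic plane $U\subset Q$. Let $S$ be a real K3 surface realizing $\tau$ on $U^\perp$. By \eqref{eq:real}, $S^{[n]}$ has type $(\tau,v)$. The real locus of $S$ is empty if $P\cong U(2)\oplus E_8(2)$, and has one component otherwise. Since $k=0$, the result is Proposition~\ref{prop:Hilb}(1).

\emph{The case $r=a=12$.} Here $v$ is even, and $P=L(2)$ with $L$ odd unimodular of signature $(1,11)$. Let $\lambda\in P$ be congruent to $v$ modulo $2\Lambda$; it is non-zero in $L/2L$. Take a diagonal basis $e_0,\dots,e_{11}$ of $L$ with $e_0$ positive. The vectors $e_i$ and $e_0+e_i+e_j$, for distinct $i,j\geq1$, are roots of $P$. They still span $L/2L$ when any one of them is discarded. So one of them, $\alpha$, has odd product with $\lambda$ in $L$ and differs from $\lambda$ modulo $2L$.

Then $v-\alpha\notin2\Lambda$ and $r'=a'=11$. For $\tau'$ the vector $v$ is odd, while $v-\alpha$ is even. By the previous case, $(\tau',v)$ is the type of the Hilbert scheme of a real K3 surface whose real locus is a sphere. Also $(\alpha,Q')=\ZZ$ by Lemma~\ref{lem:reflection}. Proposition~\ref{prop:Hilb} and Theorem~\ref{thm:recursion}(1) now give $N(\tau',v)=1$ and $\ell=1$. Therefore
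\[
N(\tau,v)=N(\tau',v-\alpha).
\]
Both types have $k=1$. By Lemma~\ref{lem:reflection}, one is exceptional if and only if the other is. The result follows by induction on $n$.

\emph{The case $r=a\leq11$, with $v$ even.} The only exceptional type here is that of Proposition~\ref{prop:Enriques}. For the others we show that $N(\tau,v)=2$, by descending induction on $r$. If $K$ contains a lattice $R$ as above, this follows from \eqref{eq:up}. If not, Lemma~\ref{lem:lattices}(2) shows that $r=11$, $n\geq3$ and $K\supset U$. Then $N(\tau,v)\geq2$ by Proposition~\ref{prop:quaternionic}. For a root $\alpha\in U$, the type $(s_\alpha\tau,v)$ has invariants $(12,12)$. Theorem~\ref{thm:recursion}(1), applied to that type, gives $N(\tau,v)\leq N(s_\alpha\tau,v)\leq2$.

\emph{The case $A_2\subset P$.} Let $\alpha$ be a root of $A_2$. By Theorem~\ref{thm:recursion}(2),
\[
N(\tau,v)=N(\tau',v)+N(\tau',v-\alpha).
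\]
By Lemma~\ref{lem:reflection}, $(r',a')=(r-1,a+1)$ and $Q'=Q\oplus\ZZ\alpha$. So $v$ and $v-\alpha$ have the same parity for $\tau'$ as $v$ has for $\tau$. Both types on the right therefore have invariant $k-1$, and the induction hypothesis applies to them. Since $\delta'=1$, neither satisfies (a). The vector $v$ is not characteristic for $\tau'$, as one sees by pairing it with $\alpha/2\in Q'^*$. The type $(\tau',v-\alpha)$ satisfies (b) if and only if $(\tau,v)$ does. The result follows from
\[
\sum_{j=0}^n\binom kj=\sum_{j=0}^n\binom{k-1}j+\sum_{j=0}^{n-1}\binom{k-1}j .
\]

\emph{The remaining cases.} By Lemma~\ref{lem:lattices}(1), these are $P\cong U$ and $P\cong U\oplus E_8(2)$. They are not exceptional. By Lemma~\ref{lem:lattices}(2) we can apply \eqref{eq:up}. The invariant lattice of $\hat\tau$ has the same value of $r-a$, and it contains $A_2$ by Lemma~\ref{lem:lattices}(1). So the previous case applies.
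\end{proof}

\begin{corollary}
The fixed locus of a negative involution has at most $\sum_{j\leq n}\binom{10}j\leq1024$ components. The first bound is attained for every $n\equiv2$ modulo $4$.
\end{corollary}

\begin{proof}
There is no even lattice $Q$ of signature $(3,1)$ with $a=0$, or of signature $(3,0)$ with $a=1$. So $r-a\leq18$ and $k\leq10$. For equality, take $Q=U^2\oplus\ZZ g$ with $g^2=2$, so that $(r,a)=(19,1)$. Let $v=g+2x$, where $x\in U^2$ and $x^2=(n-2)/2$. This type has $k=10$ and is not exceptional.
\end{proof}

\begin{remark}\label{rem:MM}
By Theorem~\ref{thm:main}, a negative involution is free exactly in case (a). The introduction of the preprint \cite{MM} states that an involution acting by $-1$ on $v$ always has fixed points. Case (a) is an exception to that statement, and this can be checked directly. If a real K3 surface $S$ has no real points and $n$ is odd, then $S^{[n]}$ has no real points. Its real structure sends $\eta$ to $-\eta$, so it acts by $-1$ on the discriminant group. A hyperk\"ahler rotation turns it into a free negative involution. No result of \cite{MM} is used above.
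\end{remark}

\subsection{Moduli spaces of sheaves on real K3 surfaces}

\begin{corollary}\label{cor:sheaves}
Let $(S,c)$ be a projective real K3 surface whose real locus has $m$ components. Let $M$ be a smooth projective moduli space of stable sheaves on $S$, of dimension $2n\geq4$, for a real polarization and a primitive Mukai vector $v=(v_0,v_1,v_2)$ with $c^*v_1=-v_1$. Put $e=1$ if $v_0$ and $v_2$ are even and $(v_1,x)$ is even for all $x\in H^2(S,\ZZ)$ with $c^*x=-x$. Put $e=0$ otherwise.
\begin{enumerate}
\item If $m\geq1$, then $M(\RR)$ has $\sum_{j=0}^n\binom{m-1+e}j$ components, with one exception. It has one fewer when $S(\RR)$ consists of $n-1$ spheres, $v_0$ and $v_2$ are even, and $v_1\equiv[S(\RR)]$ modulo $2$.
\item If $m=0$, then $M(\RR)$ has two components when $e=1$. When $e=0$, it has one component for even $n$ and is empty for odd $n$.
\end{enumerate}
\end{corollary}

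\begin{proof}
Apply Theorem~\ref{thm:main} to the type \eqref{eq:real}. If $m=0$, then $P\cong U(2)\oplus E_8(2)$. If $m\geq1$, then $(r-a)/2=m-1$. In that case $r+a\geq22$ holds exactly when all components are spheres, and then $r=m+10$. Finally, $(x,c^*x)\equiv(x,[S(\RR)])$ modulo $2$ for all $x\in H^2(S,\ZZ)$. This identifies the characteristic vectors.
\end{proof}

\end{document}
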